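\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Gromov and harmonic norms]{A short proof of the Connell--Wang bounds between the Gromov and harmonic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On three families of nonpositively curved manifolds, Connell and Wang bounded the harmonic norm of a cohomology class on both sides by the Gromov norm of its Poincar\'e dual. We give a short proof, including the volume estimates for straight simplices that the original argument imports. The main simplification is a compactness lemma which replaces eigenvalue matching in the barycenter method.
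\end{abstract}

\maketitle

\section{Introduction and Results}

Let $M$ be a closed, connected, oriented Riemannian $n$-manifold with universal cover $X$. A real homology class of $M$ has a topological size, measured by counting simplices, and a cohomology class has a geometric size, measured by integrating forms.

\begin{defn}
The Gromov norm $\norm{\alpha}_1$ of $\alpha\in H_q(M,\R)$ is the infimum of $\sum|a_i|$ over the singular cycles $\sum a_i\sigma_i$ in $\alpha$. The harmonic norm $\norm{\beta}_H$ of $\beta\in H^p(M,\R)$ is the $L^2$-norm of the harmonic form in $\beta$. We write $\beta^*\in H_{n-p}(M,\R)$ for the Poincar\'e dual of $\beta$.
\end{defn}

Bergeron, \c{S}eng\"un and Venkatesh \cite{BSV} compared these norms on the finite covers of a hyperbolic $3$-manifold. Brock and Dunfield \cite{BD} then proved, for all closed hyperbolic $3$-manifolds and $p=1$, that
\[
\frac{\pi}{2\sqrt{\vol(M)}}\norm{\beta^*}_1\le\norm{\beta}_H\le\frac{5\pi}{\sqrt{\Inj(M)}}\norm{\beta^*}_1 .
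\]
The main result of Connell and Wang \cite[Theorems 1.5 and 1.6]{CW22} extends both inequalities to higher dimensions. We reprove it as the next two theorems. The first appears in \cite{CW22} with an additional factor $(n-p)!$.

\begin{theorem}\label{thm:upper}
If $\Ric\ge-(n-1)$, then every $\beta\in H^p(M,\R)$ satisfies
\[
\norm{\beta^*}_1\le(n-1)^{n-p}\sqrt{\vol(M)}\,\norm{\beta}_H .
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Suppose that $n\ge3$ and that $M$ has sectional curvature $K\le0$. Let $\beta\in H^p(M,\R)$, where $0\le p\le n-2$.
\begin{enumerate}
\item Suppose $K\le-a^2$ with $a>0$. Let $b_p>0$ be such that $-b_p^2$ is a lower bound for $\Ric/(n-1)$ if $p\le1$, and for the curvature operator if $p\ge2$. Then
\[
\norm{\beta}_H\le C(n)\,b_p^{\frac{n-1}2}a^{p-n+\frac12}\max\{1,(a\Inj(M))^{-1/2}\}\norm{\beta^*}_1 .
\]
\item Suppose $X$ is symmetric of rank $r\ge2$ and has none of $\R$, $\mathbb H^2$, $\mathrm{SL}(3,\R)/\mathrm{SO}(3)$, $\mathrm{Sp}(2,\R)/\mathrm U(2)$, $G_2^2/\mathrm{SO}(4)$, $\mathrm{SL}(4,\R)/\mathrm{SO}(4)$ as a factor. If $p\le n-2-\srk(X)$, then
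\[
\norm{\beta}_H\le C(X)\max\{1,\Inj(M)^{-r/2}\}\norm{\beta^*}_1 .
\]
If the irreducible factors are normalized to have minimal curvature $-1$, the constant depends only on $n$.
\item If $\Ric_{k+1}<0$ for some $k\le\lfloor n/4\rfloor$, and $p\le n-4k$, then
\[
\norm{\beta}_H\le C(X)\max\{1,\Inj(M)^{-k/2}\}\norm{\beta^*}_1 .
\]
\end{enumerate}
\end{theorem}

Here the \emph{splitting rank} $\srk(X)$ is the largest dimension of a totally geodesic product $Y\times\R\subset X$. To explain (c), put
\[
Q(u,v)=-\inner{R(u,v)v,u}.
\]
This is symmetric in $u,v$ and is a nonnegative quadratic form in each of them. The condition $\Ric_{k+1}<0$ says that, for every unit vector $u$, the form $Q(u,\cdot)$ has positive trace on every $(k+1)$-plane. Equivalently, its kernel has dimension at most $k$.

\begin{remark}
Two points of normalization differ from the printed statement. In \cite{CW22} the power of $a$ in (a) is $a^{p-n}$. Our inequality is the same for $a=1$ and implies that one for $a\le1$. The printed form cannot hold for all large $a$: scaling lengths by $t\to0$ multiplies its left side by $t^{n/2-p}$ and its right side by $t^{n/2-p+1/2}$. The form above is scale invariant.

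In (b), the normalization $-1\le K\le0$ of \cite{CW22} has to fix the scale of each factor. Indeed, dilating one factor of a product makes $\norm{1}_H=\sqrt{\vol(M)}$ arbitrarily large without changing $\norm{[M]}_1$ or decreasing $\Inj(M)$. The rank one hypothesis of \cite{CW22} in (c) will not be needed.
\end{remark}

A few more lines give exponential decay at large injectivity radius, with rates at least those of \cite[Theorem 1.9]{CW22}. The two main theorems do not depend on this supplement.

\begin{theorem}\label{thm:large}
In Theorem \ref{thm:lower}, assume also that $\Inj(M)\ge1$ and $K\ge-b^2$, where $b>0$. In case \textup{(a)}, assume $K\le-1$ and $2pb\le n-1$, and put $\nu=n-1-p-pb$. In cases \textup{(b)} and \textup{(c)}, assume $\Ric\le-\delta^2b^2$ with $\delta\ge\max\{1,2p\}$, and put $\nu=(\delta^2-2p)b$. Then
\[
\norm{\beta}_H\le Ce^{-\nu\Inj(M)/2}\norm{\beta^*}_1 ,
\]
where $C$ depends on $n$ or on $X$ as in Theorem \ref{thm:lower}.
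\end{theorem}

We keep the outline of \cite{CW22}, which integrates a harmonic form over straight simplices and controls collapsing by the Margulis lemma. Most of the difficulty lies in bounding the volume of those simplices in (b) and (c), and \cite{CW22} quotes these bounds. For (b), they rest on the eigenvalue matching of Connell and Farb \cite{CF}, its extension by Lafont and Wang \cite{LW} through Hall's marriage theorem, and Wang's case-by-case tables of splitting ranks \cite{Wa}. For (c), they rest on a separate matching argument and on Patterson--Sullivan measures \cite{CW19}.

Our observation is that, because $Q(u,v)$ is quadratic in $u$, its average over a measure depends only on the second moments of that measure. Together with compactness, this compares the relevant eigenvalues directly in both cases (Lemma \ref{lem:key}). The matching arguments disappear, an induction on the Dynkin diagram replaces the tables, and visual measures suffice. In addition, Green's formula replaces the Moser-type inequality quoted in \cite{CW22}, and an explicit differential form replaces Gromov's comass inequality. Beyond standard Riemannian geometry and root space theory, the results we quote are stated where they are used.

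Section \ref{sec:local} contains the local estimates for harmonic forms. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, Theorem \ref{thm:upper} in Section \ref{sec:upper}, and Theorem \ref{thm:large} in Section \ref{sec:large}.

\subsection*{Notation}
We put $\Gamma=\pi_1(M)$, $q=n-p$, $d_x=d(x,\cdot)$ and $\Delta=\operatorname{div}\nabla$. The harmonic form in $\beta$ and its lift to $X$ are both called $\omega$. Its pointwise Euclidean norm is $|\omega|$, and its $L^2$-norm on $M$ is $\norm{\omega}_2$. Positive constants $c,C$ may change from line to line.

\section{Controlling a harmonic form by its $L^2$-norm}\label{sec:local}

In this section $-(n-1)b^2\le K\le0$ with $b>0$. In case (a) this holds for $b=b_p$. We begin with the classical monotonicity proof of the mean value inequality.

\begin{lemma}\label{lem:mean}
For $x\in X$ and $0<\rho\le1/b$, we have $|\omega|^2(x)\le C(n)\rho^{-n}\int_{B(x,\rho)}|\omega|^2$.
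\end{lemma}

\begin{proof}
The curvature tensor has norm at most $C(n)b^2$. By Bochner's formula, $f=|\omega|^2$ therefore satisfies $\Delta f\ge-\lambda f$ with $\lambda=C(n)b^2$. Put $E(t)=\int_{B(x,t)}f$ and $w=(t^2-d_x^2)/2$. Since $K\le0$, we have $\Delta w\le-n$, and Green's formula gives
\[
tE'(t)=\int_{B(x,t)}(w\Delta f-f\Delta w)\ge(n-\lambda t^2/2)E(t).
\]
Thus $t^{-n}e^{\lambda t^2/4}E(t)$ is nondecreasing. Its limit at $0$ is $f(x)$ times the volume of the Euclidean unit ball.
\end{proof}

By the Margulis lemma \cite[\S8]{BGS}, there is $\epsilon(n)\in(0,1]$ such that, with $\rho=\epsilon(n)/b$, the elements of $\Gamma$ moving a given point by at most $2\rho$ generate a virtually nilpotent group. We fix this $\rho$. As $M$ is closed, every virtually nilpotent subgroup of $\Gamma$ preserves a flat in $X$, possibly a point \cite[II.7.2 and II.7.8]{BH}.

\begin{lemma}\label{lem:sup}
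If all flats in $X$ have dimension at most $\ell$, then
\[
\sup|\omega|^2\le C(n)\rho^{-n}\bigl(1+2\rho/\Inj(M)\bigr)^{\ell}\norm{\omega}_2^2 .
\]
\end{lemma}

\begin{proof}
Given $z\in X$, the elements $\gamma$ with $d(z,\gamma z)\le2\rho$ preserve a common flat. Let $y$ be the projection of $z$ to it. Projection is $1$-Lipschitz, so $d(y,\gamma y)\le2\rho$. The open balls of radius $\Inj(M)$ in the flat around the points $\gamma y$ are disjoint and lie in a ball of radius $\Inj(M)+2\rho$. Hence there are at most $(1+2\rho/\Inj(M))^\ell$ such $\gamma$. This bounds the multiplicity of every projection $B(x,\rho)\to M$, and Lemma \ref{lem:mean} finishes the proof.
\end{proof}

\section{Bounding the Gromov norm from below by straightening}\label{sec:lower}

A \emph{straightening} assigns to each ordered tuple of points of $X$ a simplex with those vertices, $\Gamma$-equivariantly and compatibly with faces. Our simplices will be $C^1$, or iterated cones that are smooth in the cone parameters, so Stokes' formula applies to them. Straightening a cycle does not increase its $\ell^1$-norm, and geodesic homotopy shows that it preserves the homology class. Since $\norm{\omega}_2^2=|\inner{[*\omega],\beta^*}|$ and $|{*\omega}|=|\omega|$, we obtain
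\begin{equation}\label{eq:pair}
\norm{\omega}_2^2\le\norm{\beta^*}_1\,\sup_\sigma\int_\sigma|\omega| .
\end{equation}
Here $\sigma$ runs over the straight $q$-simplices, and we integrate against $q$-volume counted with multiplicity.

\subsection{Negative curvature}
We use the geodesic simplices of Thurston and Gromov, in which $[x_0,\dots,x_q]$ is the cone with apex $x_q$ and base $[x_0,\dots,x_{q-1}]$. The next lemma is a weighted form of the usual volume bound \cite{Gr,IY}.

\begin{lemma}\label{lem:cone}
If $K\le-1$, $q\ge2$ and $f\ge0$ is continuous, then every geodesic $q$-simplex satisfies
\[
\int_\sigma f\le\pi\sup_\zeta\int_0^\infty e^{-t}f(\zeta(t))\,dt,
\]
where $\zeta$ runs over the unit speed geodesic rays. In particular, $\vol(\sigma)\le\pi$.
\end{lemma}

\begin{proof}
Sweep out $\sigma$ by unit speed geodesics from the base to the apex. Along one of length $L$, a normal Jacobi field vanishing at the apex satisfies
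\[
|J(t)|\le\frac{\sinh(L-t)}{\sinh L}|J(0)|\le e^{-t}|J(0)|.
\]
The volume element of $\sigma$ is therefore at most $e^{-t}\,dt\,dV^\perp$, where $dV^\perp$ is the volume element of the base projected orthogonally to these geodesics. It remains to show that $\int dV^\perp\le\pi$.

For $q\ge3$ this follows by induction, since the base has volume at most $\pi$. For a nondegenerate triangle, regard $L$ as a function of arclength on the base. Hessian comparison gives $L''\ge1-L'^2$. So $dV^\perp$ has density $\sqrt{1-L'^2}\le(\arcsin L')'$, whose integral is at most $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}\textup{(a)}]
Rescale so that $a=1$, and put $b=b_p$ and $\tau=\min\{1,\Inj(M)\}$. Every geodesic segment $\zeta$ of length $\tau$ satisfies
\[
\int_\zeta|\omega|^2\le C(n)\rho^{1-n}\norm{\omega}_2^2 .
\]
If $\tau\le2\rho$, this follows from Lemma \ref{lem:sup} with $\ell=1$. If $\tau>2\rho$, integrate Lemma \ref{lem:mean} along $\zeta$. The balls $B(\zeta(t),\rho)$ lie in one ball of radius $\tau$, which embeds in $M$, and each point belongs to them for a time at most $2\rho$.

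Now cut a ray $\zeta$ into segments of length $\tau$. Since $\sum_{j\ge0}e^{-j\tau}\le2/\tau$,
\[
\Bigl(\int_0^\infty e^{-t}|\omega|(\zeta(t))\,dt\Bigr)^2\le\int_0^\infty e^{-t}|\omega|^2(\zeta(t))\,dt\le C(n)\,b^{n-1}\tau^{-1}\norm{\omega}_2^2 .
\]
Lemma \ref{lem:cone} and \eqref{eq:pair} give the result.
\end{proof}

\subsection{Comparing eigenvalues}
We treat (b) and (c) together, with constants depending only on $X$. Set
\[
(\ell,\theta)=(r,1)\ \text{ in case (b)},\qquad(\ell,\theta)=(k,3/2)\ \text{ in case (c)}.
\]
Flats in $X$ have dimension at most $\ell$.

We recall the basic properties of Busemann functions \cite{HI,Eb}. For a unit vector $u$ at $x$, let $u_y$ be the asymptotic unit vector at $y$. It is continuous in $(u,y)$, and $u\mapsto u_y$ is a homeomorphism of unit spheres. The Busemann function $B_u$, normalized by $B_u(x)=0$, is convex and $C^2$, with gradient $-u_y$ and Hessian $A_{u_y}$ at $y$. The operator $A_u\ge0$ is continuous in $u$. It is given by $A_uv=-J'(0)$, where $J$ is the Jacobi field along the ray of $u$ with $J(0)=v$ and $|J|$ nonincreasing.

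Let $R_u$ be the symmetric operator of the form $Q(u,\cdot)$. Let $U$ be the set of unit vectors $u$ for which the $(\ell+1)$-st smallest eigenvalue of $R_u$ is at least $\varepsilon$. We take $\varepsilon>0$ so small that $U=T^1X$ in case (c), and that each fiber $U_x$ has nonempty interior in case (b). In case (b), $Q(u,v)=0$ means $[u,v]=0$; the vectors $u\in U$ are regular, and $\ker R_u$ is a maximal abelian subspace.

The set $U$ is closed and is invariant under isometries and under $u\mapsto-u$. It is also invariant under $u\mapsto u_y$, since in a symmetric space the stabilizer of a point at infinity acts transitively.

Case (c) of the following estimate is due to Connell and Wang \cite{CW19}.

\begin{lemma}\label{lem:hess}
For unit vectors $u,v$ at the same point, $\inner{A_uv,v}\ge c\,Q(u,v)^\theta$.
\end{lemma}

\begin{proof}
In a symmetric space the Jacobi equation has constant coefficients, so $A_u=\sqrt{R_u}\ge cR_u$. In case (c), let $\zeta$ be the ray of $u$, take $J$ as above, and put $g=Q(\zeta',J)\ge0$. The fields $J$, $J'=-A_{\zeta'}J$ and $J''=R_{\zeta'}J$ are uniformly bounded, as are $R$, $\nabla R$ and $\nabla^2R$. So $|g''|\le C$. We have $\inner{J',J}\le0$ and $\inner{J',J}'=|J'|^2+g$. By the error bound for the trapezoid rule,
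\[
\inner{A_uv,v}\ge\int_0^tg\ge\frac{t\,g(0)}2-\frac{Ct^3}{12}\qquad(t\ge0).
\]
Take $t=\sqrt{g(0)/C}$.
\end{proof}

For a probability measure $\mu$ on a fiber $U_y$, define
\[
H_\mu=\int u\otimes u\,d\mu(u),\qquad A_\mu=\int A_u\,d\mu(u).
\]
Let $h_1\ge\dots\ge h_n$ and $\kappa_1\le\dots\le\kappa_n$ be their respective eigenvalues, and put $h_0=1$. All $h_j$ lie in $[0,1]$. For subspaces $V,W$, we write $Q(u,V)$ and $Q(W,V)$ for the sums of $Q$ over orthonormal bases. These are traces, so they do not depend on the bases.

\begin{lemma}\label{lem:key}
Let $1\le i\le n$ and $0\le j\le n$. Suppose that $Q(u,V)+Q(W,V)>0$ for all $u\in U$ and all subspaces $V,W$ of dimensions $i,j$ in the tangent space containing $u$. Then $\kappa_i\ge c\,h_j^\theta$ for every $\mu$.
\end{lemma}

\begin{proof}
The triples $(u,V,W)$ form a compact set modulo isometries, so
\begin{equation}\label{eq:compact}
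Q(u,V)+Q(W,V)\ge c .
\end{equation}
Let $V$ be spanned by orthonormal eigenvectors of $A_\mu$ for $\kappa_1,\dots,\kappa_i$. Let $w_1,\dots,w_n$ be orthonormal eigenvectors of $H_\mu$ for $h_1,\dots,h_n$, and let $W$ be spanned by the first $j$ of them. Since $Q(u,V)$ is a nonnegative quadratic form in $u$,
\[
\int Q(u,V)\,d\mu(u)=\sum_{m=1}^nh_mQ(w_m,V)\ge h_jQ(W,V).
\]
Multiplying \eqref{eq:compact} by $h_j\le1$ and integrating, we get
\[
c\,h_j\le2\int Q(u,V)\,d\mu(u)\le C\kappa_i^{1/\theta}.
\]
The last step applies Lemma \ref{lem:hess} and Jensen's inequality to each of the eigenvectors spanning $V$.
\end{proof}

To use this in case (b) we need a dimension count. The statement is Wang's inequality for the higher splitting ranks \cite{Wa}, which we prove without his tables. Write $s=\srk(X)$, and let $\mathfrak p=\mathfrak a\oplus\bigoplus_{\alpha>0}\mathfrak p_\alpha$ be the root decomposition of a tangent space.

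\begin{lemma}\label{lem:roots}
In case \textup{(b)}, the centralizer in $\mathfrak p$ of a subspace $V\subset\mathfrak a$ of dimension $i\ge1$ has dimension at most $s-2(i-1)$.
\end{lemma}

\begin{proof}
Take $v\in V$ such that every root vanishing at $v$ vanishes on $V$, and choose the positive chamber so that its closure contains $v$. For a set $S$ of simple roots, let $m(S)$ count the positive roots in the span of $S$, with multiplicity. A vector in the closed chamber at which exactly the simple roots in $S$ vanish has a centralizer of dimension $r+m(S)$. If $|S|<r$, the vector is nonzero and its centralizer is tangent to the parallel set $Y\times\R$ of a geodesic. Thus $r+m(S)\le s$ whenever $|S|<r$.

The set $S_0$ of simple roots vanishing at $v$ has at most $r-i$ elements. Put $e(S)=m(S)-2|S|$. It suffices to find $S_1$ with $|S_1|=r-1$ and $e(S_0)\le e(S_1)$, for then
\[
r+m(S_0)\le r+m(S_1)-2(r-1-|S_0|)\le s-2(i-1).
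\]

We claim that for each component $D$ of the Dynkin diagram and each $S\subsetneq D$, there is $S'\subset D$ with $|S'|=|D|-1$ and $e(S)\le e(S')\le e(D)$. Since $e$ is additive over components, this yields $S_1$: use $S'$ in one component not contained in $S_0$, and all the nodes of the other components.

Adjoining to a set a node $\alpha$ adjacent to one of its nodes $\alpha'$ does not decrease $e$, because $\alpha$ and $\alpha+\alpha'$ are new roots. This proves the claim for $S\ne\emptyset$. Now let $S=\emptyset$. If $|D|=1$, the claim says $m(D)\ge2$, which holds as the factor is not $\mathbb H^2$. If $|D|\ge2$, we only need a nonempty proper subset of $D$ with $e\ge0$. Any of the following will do: one node with $m\ge2$, two nodes joined by a multiple edge ($m\ge4$), or three connected nodes ($m\ge6$). If none of these is a proper subset of $D$, then each node has $m=1$, so the factor is split, and $D$ is $A_2$, $B_2$, $G_2$ or $A_3$. These are the four remaining excluded factors.
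\end{proof}

\begin{prop}\label{prop:det}
In cases \textup{(b)} and \textup{(c)}, every $\mu$ satisfies $\kappa_1\cdots\kappa_q\ge c\sqrt{h_1\cdots h_q}$.
\end{prop}

\begin{proof}
For $u\in U$ we have $\dim\ker R_u\le\ell$. Lemma \ref{lem:key} with $(i,j)=(\ell+1,0)$ gives $\kappa_{\ell+1}\ge c$. It remains to bound $\kappa_1\cdots\kappa_\ell$.

In case (c), $\dim\ker R_v\le k$ for every unit vector $v$, so the lemma applies to $(i,j)=(1,k+1)$. As $q\ge4k$,
\[
\kappa_1\cdots\kappa_k\ge c\,h_{k+1}^{3k/2}\ge c\sqrt{h_{k+1}\cdots h_{4k}}\ge c\sqrt{h_1\cdots h_q}.
\]

In case (b), let $1\le i\le r$. If $Q(u,V)=Q(W,V)=0$, then $V$ lies in the maximal abelian subspace $\ker R_u$, and $W$ centralizes $V$. By Lemma \ref{lem:roots}, we may therefore take $j=s-2i+3$, a positive integer. As $q\ge s+2$,
\[
\kappa_1\cdots\kappa_r\ge c\prod_{i=1}^rh_{s-2i+3}\ge c\prod_{i=1}^r\sqrt{h_{s-2i+3}\,h_{s-2i+4}}\ge c\sqrt{h_1\cdots h_q}.\qedhere
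\]
\end{proof}

\subsection{Barycentric simplices}
The construction and differentiation below follow Lafont and Schmidt \cite{LS}, after Besson, Courtois and Gallot \cite{BCG95}.

\begin{proof}[Proof of Theorem \ref{thm:lower}\textup{(b)} and \textup{(c)}]
Let $f_x=\int_{U_x}B_u\,du$, where $du$ is the round measure on $U_x$, normalized to have mass one. The Hessian of $f_x$ at $y$ is $A_{\mu_{x,y}}$, where $\mu_{x,y}$ is the image of $du$ under $u\mapsto u_y$. The support of this measure contains an open subset of the sphere. So $H_{\mu_{x,y}}$ is positive definite, and by Proposition \ref{prop:det} so is $A_{\mu_{x,y}}$. Also $\nabla f_x(x)=0$, because $U_x=-U_x$. Thus $f_x$ is strictly convex, has its minimum at $x$, and tends to infinity at infinity.

Given $x_0,\dots,x_j\in X$ and a point $t$ of the spherical simplex $\{t_i\ge0,\ \sum t_i^2=1\}$, let $\sigma(t)$ be the unique minimum point of $\sum t_i^2f_{x_i}$. The map $\sigma$ is $C^1$ by the implicit function theorem, and these maps form a straightening.

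Take $j=q$, and put $y=\sigma(t)$ and $\mu=\sum t_i^2\mu_{x_i,y}$. Differentiating $\sum t_i^2\nabla f_{x_i}(\sigma(t))=0$ gives
\[
A_\mu\,d\sigma(\xi)=-2P\xi,\qquad\text{where }P\xi=\sum\xi_it_i\nabla f_{x_i}(y).
\]
By Cauchy--Schwarz, $|P^*v|^2=\sum t_i^2\inner{\nabla f_{x_i},v}^2\le\inner{H_\mu v,v}$. Hence $P$ expands $q$-volumes by at most $\sqrt{h_1\cdots h_q}$, while $A_\mu^{-1}$ expands them by at most $(\kappa_1\cdots\kappa_q)^{-1}$. By Proposition \ref{prop:det}, the Jacobian of $\sigma$ is uniformly bounded, so $\vol(\sigma)\le C$. Now \eqref{eq:pair} and Lemma \ref{lem:sup} give
\[
\norm{\omega}_2^2\le C\norm{\beta^*}_1\sup|\omega|\le C\max\{1,\Inj(M)^{-\ell/2}\}\norm{\beta^*}_1\norm{\omega}_2 .
\]
The last assertion of (b) holds because there are only finitely many normalized symmetric spaces of noncompact type in each dimension.
\end{proof}

\section{Bounding the Gromov norm from above}\label{sec:upper}

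Let $\iota\colon M\to B\Gamma$ be the classifying map. We use two foundational facts of bounded cohomology \cite{Gr,Fr}: the Gromov norm is dual to the norm on bounded cohomology, and $\iota^*$ is an isometric isomorphism on bounded cohomology. Together they say that
\begin{equation}\label{eq:dual}
\norm{\beta^*}_1=\sup_F\,\inner{\iota^*[F],\beta^*},
\end{equation}
where $F$ runs over the $\Gamma$-invariant cocycles $\Gamma^{q+1}\to[-1,1]$. The proof below is a discrete version of Gromov's smoothing \cite[\S2.4]{Gr}, with exponential weights as in \cite{BCG91,CaW}.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Fix $h>h'>h''>n-1$ and $o\in X$. Smoothing $h''d_o$ and exponentiating gives a smooth function $\psi>0$ with $\psi\le Ce^{-h''d_o}$ and $|d\log\psi|\le h'$. Put $\psi_\gamma=\psi\circ\gamma^{-1}$. By Bishop's volume bound, $\sum\psi_\gamma$ and $\sum|d\psi_\gamma|$ converge uniformly on compact sets. Define
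\[
\phi_\gamma=\psi_\gamma\Big/\sum_{\gamma'}\psi_{\gamma'},\qquad\xi_\gamma=d\log\psi_\gamma,\qquad\bar\xi=\sum_\gamma\phi_\gamma\xi_\gamma .
\]
Then $d\phi_\gamma=\phi_\gamma(\xi_\gamma-\bar\xi)$, so
\[
\Bigl(\sum|d\phi_\gamma|\Bigr)^2\le\sum\phi_\gamma|\xi_\gamma-\bar\xi|^2\le\sum\phi_\gamma|\xi_\gamma|^2\le h'^2 .
\]
Now multiply $\psi$ by a compactly supported cutoff of gradient at most $1$ which equals $1$ on a large ball. By uniform convergence on a compact fundamental domain, this changes $\sum|d\phi_\gamma|$ arbitrarily little. We obtain a smooth, locally finite, equivariant partition of unity with $\sum|d\phi_\gamma|\le h$.

For a cochain $F\colon\Gamma^{j+1}\to\R$, set
\[
\eta_F=\sum_{\gamma_0,\dots,\gamma_j}F(\gamma_0,\dots,\gamma_j)\,\phi_{\gamma_0}\,d\phi_{\gamma_1}\wedge\dots\wedge d\phi_{\gamma_j}.
\]
Since $\sum\phi_\gamma=1$ and $\sum d\phi_\gamma=0$, the map $F\mapsto\eta_F$ is an equivariant cochain map fixing the constants. Followed by integration, it maps the standard resolution of $\R$ to the smooth singular cochains of $X$, which are injective $\R\Gamma$-modules. Such a map is unique up to equivariant homotopy, so it induces $\iota^*$.

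For $F$ as in \eqref{eq:dual}, we have $|\eta_F|\le(\sum|d\phi_\gamma|)^q\le h^q$. Therefore
\[
|\inner{\iota^*[F],\beta^*}|=\Bigl|\int_M\omega\wedge\eta_F\Bigr|\le h^q\int_M|\omega|\le h^q\sqrt{\vol(M)}\,\norm{\omega}_2 .
\]
Take the supremum over $F$ and let $h\to n-1$.
\end{proof}

\section{Improving the bound at large injectivity radius}\label{sec:large}

We use Price's monotonicity argument \cite{Pr}, which Di~Cerbo and Stern \cite{DS} developed in this setting.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Since $\omega$ is closed and coclosed, the tensor $T(v,w)=|\omega|^2\inner{v,w}-2\inner{i_v\omega,i_w\omega}$ is divergence free. Fix $x\in X$. At distance $t$ from $x$, take an orthonormal eigenframe of $\Hess d_x$, with eigenvalues $\lambda_j\in[0,b\coth bt]$. In this frame,
\[
\inner{T,\Hess d_x}=\sum_{|I|=p}\omega_I^2\Bigl(\sum_{j\notin I}\lambda_j-\sum_{j\in I}\lambda_j\Bigr).
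\]
We check that each bracket is at least $\nu$. In case (a) the nonradial eigenvalues are at least $\coth t$, so the bracket is at least $(n-1-p)\coth t-pb\coth bt\ge\nu$. In the other cases, the Riccati equation for $m=\Delta d_x$ gives $m'\ge\delta^2b^2-mb\coth bt$. Also $m\sinh bt\to(n-1)b\ge\delta^2b$ as $t\to0$. Integration gives $m\ge\delta^2b\coth bt$, so the bracket is at least $m-2pb\coth bt\ge\nu$.

For $E(t)=\int_{B(x,t)}|\omega|^2$, the divergence theorem now yields
\[
E'(t)\ge\int_{\partial B(x,t)}T(\nabla d_x,\nabla d_x)=\int_{B(x,t)}\inner{T,\Hess d_x}\ge\nu E(t).
\]
Hence $E(1)\le e^{\nu}e^{-\nu\Inj(M)}\norm{\omega}_2^2$, where $\nu\le n-1$ in case (a) and $\nu\le C(X)$ otherwise. Lemma \ref{lem:mean} gives $|\omega|^2(x)\le CE(1)$. In case (a) this constant depends only on $n$, because either $b\le n$, or $p=0$ and $\omega$ is constant. Straight $q$-simplices have bounded volume by Section \ref{sec:lower}, so \eqref{eq:pair} completes the proof.
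\end{proof}

\end{document}
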